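\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Lap}{\mathrm{Lap}}

\begin{document}

\title{Optimal Private Release of Distance Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distance query asks for the average distance from a point of a metric space to the $n$ points of a private database. Huang and Roth gave efficient differentially private mechanisms for these queries, with error decaying polynomially in $n$ for the $\ell_1$ and $\ell_2$ metrics, and with distortion $O(\log k)$ for $k$ queries in an arbitrary metric. We determine the optimal guarantees. For every $\ell_p$ metric with $1\le p\le2$ in dimension $\ell$, we answer \emph{all} queries in polynomial time with additive error $O(\ell/(\eps n))$ under pure privacy, and $O(\sqrt{\ell\log(1/\delta)}/(\eps n))$ under approximate privacy. We also find the dependence on the number of queries, and prove lower bounds that match up to absolute constants. For $p>2$, error $\poly(\ell)/n$ is impossible. For arbitrary metrics, the optimal distortion is exactly $3$. Finally, we disprove the conjecture of Huang and Roth on convex Lipschitz queries.
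\end{abstract}

\section{Introduction}

A medical registry wants to let clinicians check how unusual a new patient is. A simple score is the average distance from the new patient's record to the records on file, in a metric chosen by domain experts. The registry cannot foresee which patients will be looked up, and the scores must not expose anyone on file. It would therefore like to publish one \emph{differentially private} summary from which all scores can be computed.

These \emph{distance queries} are linear queries. Generic mechanisms answer very many linear queries with error roughly $n^{-1/2}$ \cite{HR10}, but they take time exponential in the dimension $\ell$ of the data, and cryptographic barriers stand in the way of efficient versions \cite{Ull13}. Huang and Roth \cite{HR14} showed that distance queries escape these barriers. On a space of diameter $1$, their efficient $\eps$-private mechanisms have error $\tilde O(\ell^{7/3}/(\eps n)^{2/3})$ for the $\ell_1$ metric and $\tilde O(\ell^{7/17}/(\eps n)^{2/17})$ for the $\ell_2$ metric. With $(\eps,\delta)$-privacy the exponents of $\eps n$ improve to $4/5$ and $4/23$. For $k$ queries in an arbitrary metric, they give an offline mechanism with distortion $O(\log k)$. Later work \cite{BLM24,LHR24} improved the bounds for $\ell_1$ and $\ell_2$. It left logarithmic and dimensional gaps for $\ell_1$, and a multiplicative error for $\ell_2$.

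In this paper we show that, for every $\ell_p$ metric with $1\le p\le 2$, the optimal additive error for $k$ queries is
\begin{equation}\label{eq:rate}
\Theta\left(\min\left\{1,\ \frac{\sqrt{\min\{\ell,\ \ln(1/\delta),\ \eps n\}\cdot\min\{\ell,\ \ln k\}}}{\eps n}\right\}\right),
\end{equation}
and that it is achieved in polynomial time without seeing the queries. The formula includes pure privacy ($\delta=0$) and the release of all queries ($k=\infty$). The lower bound assumes $\delta\le n^{-2}$ and $k\ge\max\{3,\min\{\ell,n\}^2\}$. The range of $p$ cannot be extended: for $p>2$ the error is at least $n^{-1/2-1/p-o(1)}$ already in logarithmic dimension, up to an arbitrarily small loss in the exponent.

For arbitrary metrics we reduce the distortion from $O(\log k)$ to $3$, and prove that no smaller constant is possible. Distortion arbitrarily close to $3$ is achievable interactively as well. We also refute the conjecture that ends \cite{HR14}, which proposed an efficient mechanism for all convex Lipschitz queries.

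\subsection{Our Techniques}

For $1\le p\le2$, the $\ell_p$ distance is the \emph{square} of a Hilbert space distance \cite{Sch38}. A distance query is then, apart from two norms, an inner product with the mean of the embedded database. Adding Gaussian noise to this mean gives approximate privacy at a cost independent of the dimension of the embedding.

The difficulty is pure privacy. An embedding accurate to within $1/n$ has dimension polynomial in $n$, and the Laplace mechanism pays for that dimension. We keep the Gaussian noise and add to it a random walk, which with high probability takes no steps at all. The mere possibility of a step bounds the slope of the log-density of the noise in the direction of that step, at every point of the space. This is a form of a smoothing principle of Zou \cite{Zou26}. We take the steps to be differences of embedded grid points at all scales. The privacy loss is then bounded by a chaining sum, the same sum that bounds the maximum of the Gaussian noise over all queries. Each of the two costs $O(\sqrt\ell)$, and their product is the optimal $O(\ell)$. Although there are exponentially many possible steps, a step is easy to sample.

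For arbitrary metrics we use no embedding. By the triangle inequality, routing every distance through the most central query point loses only a factor of $3$. It remains to select such a point privately, or to track one as the queries arrive.

\subsection{Related Work}

Differential privacy is due to Dwork, McSherry, Nissim, and Smith \cite{DMNS06}. The closest successors of \cite{HR14} are by Backurs et al.~\cite{BLM24} and Liu et al.~\cite{LHR24}, who bound the expected error of a \emph{single} query under pure privacy. In our normalization, the $\ell_1$ bound of \cite{LHR24} is $O(\sqrt\ell\log^{3/2}n/(\eps n))$ on a cube of diameter $1$, and $\ell$ times larger on a general set of diameter $1$. Ours is $O(\sqrt\ell/(\eps n))$ on every such set. For $\ell_2$, \cite{BLM24} obtain multiplicative error $1+\eta$ with additive error $\tilde O(\eta^{-3/2}/(\eps n))$. This is improved in \cite{LHR24}, again through an embedding into $\ell_1$ that distorts distances. To our knowledge, no polynomial time, purely private mechanism was known to have additive error $\poly(\ell)/(\eps n)$ for Euclidean distances. The lower bound of \cite{BLM24} is $\tilde\Omega(1/(\eps n))$ in our normalization. We know of no improvement on the distortion bound of \cite{HR14} for arbitrary metrics.

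Adding Gaussian noise in a feature space is standard \cite{HRW13,NTZ13,ENU20}, and our $(\eps,\delta)$ upper bound is an application of that idea. Ding, He, and Zhu \cite{DHZ26} obtain near-optimal rates for several kernels in fixed dimension. For general workloads, \cite{NTZ13} relate pure to approximate privacy up to factors polylogarithmic in the sizes of the universe and the workload. Nikolov and Tang \cite{NT26} compete with factorization mechanisms on adaptive queries. Both results treat the universe explicitly, and ours is exponentially large. Our treatment of very high dimension follows Nikolov's use of random projections \cite{Nik23}.

Fitzsimons \cite{Fit26} and Zou \cite{Zou26} recently obtained the square-root rate for general queries under pure privacy. Zou showed that a lower bound on the curvature of a log-likelihood, combined with a rare perturbation of the input histogram, yields pure privacy. Lemma~\ref{lem:walk} is a variant of his principle. His mechanism runs in time polynomial in the universe size and pays for the logarithm of that size. The new points here are the implicit sampling, which removes the first cost, and the multiscale steps, which remove a factor $\sqrt{\log n}$ from the second.

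Our lower bounds adapt packing \cite{HT10}, fingerprinting \cite{BS98,BUV14,SU16,BSU17}, reconstruction \cite{DN03,DY08}, and traitor tracing \cite{Ull13} to distance queries.

\section{Preliminaries}

\subsection{Model}

Fix a public metric space $(\X,d)$ of diameter at most $1$. A database is a list $\D\in\X^n$ with $n\ge2$. The answer to the query $y\in\X$ is
$$F(y)=\frac1n\sum_{x\in\D}d(x,y)\in[0,1].$$

\paragraph{Query Release Mechanisms}
An \emph{interactive} mechanism answers each query before seeing the next. An \emph{offline} mechanism publishes one data structure from which the answers are computed. If it does not need the queries in advance, then it also serves as an interactive mechanism. Our algorithms use exact real arithmetic, elementary functions, and uniform random reals. Their running times are expected times.

\subsection{Differential Privacy}

Databases are \emph{adjacent} if they differ in one record. Throughout, $0<\eps\le1$, $0\le\delta\le1/2$, $0<\beta\le1/2$, and $\ln(1/0)=\infty$.

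\begin{definition}[Privacy]
A mechanism $M$ is \emph{$(\eps,\delta)$-private} if $\Pr[M(\D)\in E]\le e^\eps\Pr[M(\D')\in E]+\delta$ for all adjacent $\D,\D'$ and all events $E$. For an interactive mechanism, the output is the transcript. When $\delta=0$ we say \emph{$\eps$-private}.
\end{definition}

\begin{definition}[Accuracy]
A mechanism is \emph{$(C,\alpha,\beta)$-accurate for $k$ queries} if, for every database and every fixed list of $k$ queries, with probability at least $1-\beta$ all its answers $\hat F(y)$ satisfy
$$F(y)-\alpha\le\hat F(y)\le C\,F(y)+\alpha.$$
We call $C$ the \emph{distortion}, and omit it when $C=1$. The case $k=\infty$ requires this for all $y\in\X$ at once.
\end{definition}

We use composition, post-processing, and the following standard facts \cite{DR14,HT10,MT07}.
\begin{itemize}
\item \emph{Additive noise.} Let a statistic in $\R^L$ have Euclidean sensitivity $\Delta$. Adding noise with density proportional to $e^{-\eps\|z\|_2/\Delta}$ is $\eps$-private. The norm of this noise is Gamma distributed with shape $L$ and scale $\Delta/\eps$, and for $L=1$ the noise is $\Lap(\Delta/\eps)$. For $\eps<1$, adding $N(0,\sigma^2I)$ with $\sigma\ge1.5\Delta\sqrt{\ln(2/\delta)}/\eps$ is $(\eps,\delta)$-private.
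\item \emph{Exponential mechanism.} If a score $q$ has sensitivity $\Delta$, then choosing $y$ with probability proportional to $e^{-\eps q(y)/(2\Delta)}$ is $\eps$-private.
\item \emph{Sparse vector.} There is an $\eps$-private procedure that compares up to $k$ adaptively chosen statistics of sensitivity $1/n$ with a threshold, and halts on first reporting ``below''. With probability at least $1-\beta$, every report is correct up to a margin of $8\ln(2k/\beta)/(\eps n)$.
\item \emph{Group privacy.} If $\D,\D'$ differ in $g$ records, then $\Pr[M(\D)\in E]\le e^{g\eps}(\Pr[M(\D')\in E]+g\delta)$.
\end{itemize}

\section{Releasing $\ell_p$-Distance Queries}

In this section $\X\subset\R^\ell$ and $d(x,y)=\|x-y\|_p$. Put
$$A=\min\{\ell,\ \ln(1/\delta),\ \eps n\},\qquad B=\min\{\ell,\ \ln k\}.$$

\begin{theorem}\label{thm:upper}
Let $1\le p\le2$. There is an $(\eps,\delta)$-private offline mechanism that does not need the queries in advance and, for every $k\le\infty$, is $(\alpha,\beta)$-accurate for $k$ queries with
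$$\alpha=O\left(\frac{\sqrt{(A+\ln(1/\beta))\,(B+\ln(1/\beta))}}{\eps n}\right).$$
The hidden constant is absolute. Building the data structure and answering a query both take time $\poly(n,\ell,\log(1/\beta))$.
\end{theorem}

\begin{remark}
With $\delta=0$ and $k=\infty$, the error is $O((\ell+\ln(1/\beta))/(\eps n))$. The bounds for $k=\infty$ also hold for any number of adaptively chosen queries.
\end{remark}

The next theorem completes the proof of \eqref{eq:rate}, and the one after it shows that $p\le2$ is needed. Both apply to mechanisms that see the queries in advance and have unlimited time. In both, $\X$ is the $\ell_p$ ball of radius $1/2$.

\begin{theorem}\label{thm:lower}
Let $1\le p\le2$, $n\ge5$, $\delta\le n^{-2}$, and $k\ge\max\{3,A^2\}$. Every $(\eps,\delta)$-private mechanism that is $(\alpha,1/10)$-accurate for $k$ queries has $\alpha=\Omega(\min\{1,\sqrt{AB}/(\eps n)\})$.
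\end{theorem}

\begin{theorem}\label{thm:bigp}
Fix $2<p<\infty$ and $\gamma>0$. For all large $n$ there is a dimension $\ell=O(\log n)$ in which every $(1,1/10)$-private mechanism that is $(\alpha,1/10)$-accurate for $n^2$ queries has $\alpha\ge n^{-1/2-1/p-\gamma}$.
\end{theorem}

\paragraph{Proof Overview}
Section~\ref{sec:embed} builds a feature map $\Phi$ that turns distance queries into inner products. We write $\Phi$ as a sum of geometrically shrinking increments. Section~\ref{sec:noise} constructs noise that is usually Gaussian but whose log-density always has small slope along every increment. Section~\ref{sec:upper} assembles the mechanism, and Section~\ref{sec:lower} proves the lower bounds.

\subsection{Embedding a Hierarchy of Grids}\label{sec:embed}

Translate a public point of $\X$ to the origin, so that $\X$ lies in the unit ball $\K$ of $\ell_p$. Set
$$J=\lceil\log_2n\rceil,\qquad \tau=2^{-J},\qquad \theta=\beta/4,\qquad \lambda=\ell+\ln(1/\theta).$$
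For $j\ge1$ let $h_j=2^{-j}\ell^{-1/p}$ and $T_j=\K\cap h_j\mathbb Z^\ell$. Let $\pi_j:\K\to T_j$ round each coordinate toward zero, and let $\pi_0=0$. Then $\|x-\pi_jx\|_p\le2^{-j}$ for $j\ge0$. Also $\pi_{j-1}\pi_j=\pi_{j-1}$ and $T_j\subseteq T_{j+1}$.

\begin{lemma}\label{lem:grid}
There is a distribution $\rho_j$ on $h_j\mathbb Z^\ell$, samplable in time $O(\ell)$, with $\rho_j(z)\ge e^{-4j\ell}$ for all $z\in T_j$. In particular $|T_j|\le e^{4j\ell}$.
\end{lemma}

\begin{proof}
Output $h_ja$, where the integers $a_i$ are independent with $\Pr[a_i=t]=\tanh(2^{-j-1})\,e^{-|t|/2^j}$. If $h_ja\in\K$, then H\"older's inequality gives $\|a\|_1\le\ell^{1-1/p}/h_j=2^j\ell$. So $a$ has probability at least $(2^{-j-2}/e)^\ell\ge e^{-4j\ell}$.
\end{proof}

Call a map $\phi:T_J\to\R^m$ with $\phi(0)=0$ \emph{good} if
$$\big|\,\|\phi(x)-\phi(y)\|_2^2-\|x-y\|_p\,\big|\le\tau\qquad\text{for all }x,y\in T_J.$$
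The next construction uses random Fourier features \cite{RR07}.

\begin{lemma}\label{lem:embed}
One can sample, independently of the database, a map $\phi$ with $\phi(0)=0$ that is good with probability at least $1-\theta$. Its dimension $m$, sampling time, and evaluation time are $\poly(n,\ell,\log(1/\beta))$.
\end{lemma}

\begin{proof}
Let $\zeta\in\R^\ell$ have independent $p$-stable coordinates, with $\E e^{it\zeta_1}=e^{-|t|^p}$. Let $V\ge0$ be an independent positive stable variable with $\E e^{-tV}=e^{-t^{1/p}}$, so that $V=1$ if $p=1$. Each stable variable can be sampled in constant time \cite{CMS76}. The vector $\xi=V^{1/p}\zeta$ satisfies $\E\cos\ip{\xi}{z}=\E e^{-V\|z\|_p^p}=e^{-\|z\|_p}$.

Take $s=\tau/4$ and independent copies $\xi_1,\dots,\xi_M$ of $\xi$. Define
$$\phi(x)=(2sM)^{-1/2}\big(e^{is\ip{\xi_t}{x}}-1\big)_{t\le M}\in\mathbb C^M=\R^{2M}.$$
Then $\|\phi(x)-\phi(y)\|_2^2$ is the average of the $M$ independent variables $(1-\cos(s\ip{\xi_t}{x-y}))/s\in[0,8/\tau]$. With $r=\|x-y\|_p\le2$, their mean is $(1-e^{-sr})/s\in[r-\tau/2,r]$. By Hoeffding's inequality, the average deviates from its mean by more than $\tau/2$ with probability at most $2e^{-M\tau^4/128}$. There are at most $e^{8J\ell}$ pairs, so $M=\lceil128\tau^{-4}(8J\ell+\ln(2/\theta))\rceil$ suffices.
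\end{proof}

Privacy must hold even when $\phi$ is not good, so we clip its increments. Let $\clip_r$ be the projection onto the Euclidean ball of radius $r$. For $1\le j\le J$, $z\in T_j$, and $x\in\K$, define
$$r_j=2^{1-j/2},\qquad \Delta_j(z)=\clip_{r_j}\big(\phi(z)-\phi(\pi_{j-1}z)\big),\qquad \Phi(x)=\sum_{j=1}^J\Delta_j(\pi_jx).$$
Call $u\in\R^m$ \emph{flat} if $|\ip{u}{\Delta_j(z)}|\le4r_j\sqrt{j\lambda}$ for all $j\le J$ and $z\in T_j$.

\begin{lemma}\label{lem:Phi}
For every $\phi$ and all $x,y\in\K$ the following hold.
\begin{enumerate}
\item $\|\Phi(x)\|_2\le5$, and $|\ip{u}{\Phi(x)}|\le36\sqrt\lambda$ for every flat $u$.
\item A standard Gaussian vector $G\in\R^m$ is flat with probability at least $1-\theta$.
\item If $\phi$ is good, then $\|x\|_p+\|y\|_p-2\ip{\Phi(x)}{\Phi(y)}$ is within $7\tau$ of $\|x-y\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_jr_j\le4.83$ and $\sum_jjr_j\le16.5$, so $\sum_jr_j\sqrt j\le9$ by Cauchy--Schwarz. This gives the first claim.

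The Gaussian tail bound and Lemma~\ref{lem:grid} show that $G$ fails to be flat with probability at most $\sum_j2e^{4j\ell-8j\lambda}\le2\sum_j(\theta/e)^{4j}\le\theta$.

If $\phi$ is good, then $\|\phi(z)-\phi(\pi_{j-1}z)\|_2^2\le2^{1-j}+\tau<r_j^2$ for $z\in T_j$. No clipping occurs, and the sum telescopes to $\Phi(x)=\phi(\pi_Jx)$. Now use $2\ip{a}{b}=\|a\|_2^2+\|b\|_2^2-\|a-b\|_2^2$. Replacing the three squared norms by $\ell_p$ distances costs $3\tau$, and undoing the rounding costs $4\tau$.
\end{proof}

\subsection{Gaussian Noise with Pure Privacy}\label{sec:noise}

Let $\nu$ be a symmetric distribution on a finite subset of $\R^m$. The \emph{walk noise} with steps $\nu$ is
$$Z=G+W_1+\dots+W_N.$$
Here $G$ is standard Gaussian, $W_t\sim\nu$, $\Pr[N=t]=(1-\theta)\theta^t$ for $t\ge0$, and all of these are independent. Thus $Z=G$ with probability at least $1-\theta$.

\begin{lemma}\label{lem:walk}
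The density $f$ of $Z$ is smooth and positive. For every $z\in\R^m$ and every $w$ with $\nu(w)>0$,
$$|\ip{\nabla\ln f(z)}{w}|\le\frac{\|w\|_2^2}{2}+\ln\frac1{\theta\,\nu(w)}.$$
\end{lemma}

\begin{proof}
Let $f_0$ be the density of $G$ and let $S=W_1+\dots+W_N$, so that $f(z)=\E f_0(z-S)$. All derivatives of $f_0$ are bounded, so we may differentiate under the expectation. Write $\E_z$ for expectation under the law of $S$ reweighted by $f_0(z-S)/f(z)$. Then $\nabla\ln f(z)=\E_z[S-z]$, and Jensen's inequality gives
$$\frac{f(z+w)}{f(z)}=\E_z\,e^{\ip{S-z}{w}-\|w\|_2^2/2}\ \ge\ e^{\ip{\nabla\ln f(z)}{w}-\|w\|_2^2/2}.$$
On the other hand, $N$ is memoryless and $\nu$ is symmetric, so
$$f(z)=(1-\theta)f_0(z)+\theta\sum_{w'}\nu(w')f(z-w')\ \ge\ \theta\,\nu(w)f(z+w).$$
Combine the two displays, for $w$ and for $-w$.
\end{proof}

We use the following steps. Choose $j\ge1$ with probability $2^{-j}$, a point $z\sim\rho_j$, and a uniform sign. If $j\le J$ and $z\in T_j$, the step is $\pm(2\sqrt{j\lambda}/r_j)\,\Delta_j(z)$. Otherwise it is $0$. Since $\E N\le1$, the noise can be sampled in polynomial time.

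\begin{lemma}\label{lem:private}
With these steps and $\sigma=144\sqrt\lambda/\eps$, releasing $\sum_{x\in\D}\Phi(x)+\sigma Z$ is $(\eps/2)$-private for every $\phi$.
\end{lemma}

\begin{proof}
For $j\le J$ and $z\in T_j$, let $w=(2\sqrt{j\lambda}/r_j)\Delta_j(z)$. Then $\|w\|_2^2/2\le2j\lambda$. Also $\nu(w)\ge2^{-j-1}e^{-4j\ell}$, so $\ln(1/(\theta\nu(w)))\le6j\lambda$. Lemma~\ref{lem:walk} gives $|\ip{\nabla\ln f}{w}|\le8j\lambda$ everywhere. This says exactly that $\nabla\ln f$ is flat at every point.

Replacing a record $x$ by $x'$ shifts the argument of $f$ by $(\Phi(x)-\Phi(x'))/\sigma$. By Lemma~\ref{lem:Phi} and the mean value theorem, the log-density of the output changes by at most $72\sqrt\lambda/\sigma=\eps/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.96\textwidth}
{\bf Releasing $\ell_p$ distance queries}
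\begin{enumerate}
\item Sample $\phi$ as in Lemma~\ref{lem:embed}. Let $\mu=\frac1n\sum_{x\in\D}\Phi(x)$.
\item Let $\hat a=\frac1n\sum_{x\in\D}\|x\|_p+\Lap(2/(\eps n))$.
\item Compute $\hat\mu$ by the first rule that applies.
\begin{enumerate}
\item If $A=\ell$, let $\hat\mu=\mu+\sigma Z/n$, with $\sigma$ and $Z$ as in Lemma~\ref{lem:private}.
\item If $A=\ln(1/\delta)$, let $\hat\mu=\mu+\sigma G/n$, with $\sigma=30\sqrt{\ln(2/\delta)}/\eps$.
\item If $A=\eps n$, let $L=\lceil\eps n\rceil$. Draw $P\in\R^{L\times m}$ with independent $N(0,1/L)$ entries, and $Y\in\R^L$ with density proportional to $e^{-\eps\|\cdot\|_2/60}$. Let $\hat\mu=\frac1nP^{\top}\big(\sum_{x\in\D}\clip_{15}(P\Phi(x))+Y\big)$.
\end{enumerate}
\item Publish $(\phi,\hat a,\hat\mu)$. The answer to $y$ is $\hat a+\|y\|_p-2\ip{\hat\mu}{\Phi(y)}$, truncated to $[0,1]$.
\end{enumerate}
\end{minipage}}
\caption{The mechanism of Theorem~\ref{thm:upper}.}\label{fig:lp}
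\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Use the mechanism of Figure~\ref{fig:lp}, which runs in polynomial time.

\emph{Privacy.} Step 2 is $(\eps/2)$-private. Rule (a) is $(\eps/2)$-private by Lemma~\ref{lem:private}. Rule (b) is $(\eps/2,\delta)$-private, since $n\mu$ has sensitivity at most $10$. Rule (c) is $(\eps/2)$-private, since the clipped sum has sensitivity at most $30$.

\emph{Accuracy.} Except with probability $2\theta$, the map $\phi$ is good and the noise in $\hat a$ is at most $2\ln(1/\theta)/(\eps n)$. By Lemma~\ref{lem:Phi}, the error on $y$ is then at most
$$\frac7n+\frac{2\ln(1/\theta)}{\eps n}+2\,|\ip{\hat\mu-\mu}{\Phi(y)}|.$$
The first two terms are within the claimed bound. We fix $\phi$ and bound the third, with failure probability at most $2\theta$.

Under rules (a) and (b) we have $\sigma=O(\sqrt{A+\ln(1/\beta)}/\eps)$, and $\hat\mu-\mu=\sigma G/n$ except with probability $\theta$. If $B=\ell$, then by Lemma~\ref{lem:Phi}, $|\ip{G}{\Phi(y)}|\le36\sqrt\lambda$ for all $y$, except with probability $\theta$. If $B=\ln k$, a union bound gives $|\ip{G}{\Phi(y)}|\le5\sqrt{2\ln(2k/\theta)}$ for the $k$ queries, except with probability $\theta$. In both cases the bound is $O(\sqrt{B+\ln(1/\beta)})$, as required.

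Under rule (c), let $\Lambda=\ln(5k/\theta)$. If $B=\ell$ or $\Lambda>\eps n$, then the claimed error is $\Omega(1)$, and truncation achieves it. So assume that $B=\ln k$ and $\Lambda\le\eps n$, whence $\Lambda\le L\le2\eps n$. Fix a query and put $v=\Phi(y)$. With $b=\frac1n\sum_{x\in\D}(P\Phi(x)-\clip_{15}(P\Phi(x)))$,
$$\ip{\hat\mu-\mu}{v}=\big(\ip{P\mu}{Pv}-\ip{\mu}{v}\big)+\tfrac1n\ip{Y}{Pv}-\ip{b}{Pv}.$$
We show that each of the three terms is $O(\sqrt{\Lambda/L})$.
\begin{itemize}
\item The first is an average of $L$ independent centered products of two Gaussians, each of variance at most $25$. By Bernstein's inequality it is $O(\sqrt{\Lambda/L})$ except with probability $e^{-\Lambda}$.
\item We have $\|Y\|_2=O(L/\eps)$ except with probability $e^{-L}$. Given $Y$, the second term is a centered Gaussian of variance at most $25\|Y\|_2^2/(Ln^2)$. So it is $O(\sqrt{\Lambda/L})$ except with a further probability $e^{-\Lambda}$.
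\item For $\|u\|_2\le5$, Gaussian concentration gives $\Pr[\|Pu\|_2>5(1+t)]\le e^{-Lt^2/2}$. Hence $\|Pv\|_2\le15$ except with probability $e^{-2L}$. Also $\E\|b\|_2\le5\int_2^\infty e^{-Lt^2/2}dt\le3e^{-2L}$, so $\|b\|_2\le3e^{-L}$ except with probability $e^{-L}$. The third term is then at most $45e^{-L}$.
\end{itemize}
Over all $k$ queries the failure probability is at most $5ke^{-\Lambda}=\theta$. Finally, $\sqrt{\Lambda/L}\le\sqrt{A\Lambda}/(\eps n)$.
\end{proof}

\begin{remark}
For $p=1$ one can take $\phi$ to be the unary encoding. It has one coordinate for each $i\le\ell$ and each grid cell of length $h_J$ in $[-1,1]$. That coordinate equals $\sqrt{h_J}$ if the cell lies between $0$ and $x_i$, and $0$ otherwise. This map is always good and has $m=O(\ell^2n)$. Using prefix sums, rules (a) and (b) then take $O(\ell^2n)$ time to build and $O(\ell)$ time per query.
\end{remark}

\subsection{Proofs of Theorem \ref{thm:lower} and Theorem \ref{thm:bigp}}\label{sec:lower}

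\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $k$ is finite, since $B$ is constant for $k\ge e^\ell$. We first make distances nearly linear. Let $q\le\ell$ and $\eta=1/100$. For $u,v\in\{\pm1\}^q$ put $x(u)=\frac\eta2q^{-1/p}u$ and $y(v)=\frac12q^{-1/p}v$, padded with zeros. Then $\|x(u)-y(v)\|_p=\psi(\ip uv/q)$, where
$$\psi(s)=\frac12\left(\frac{1+s}2(1-\eta)^p+\frac{1-s}2(1+\eta)^p\right)^{1/p}.$$
By the mean value theorem, $-\psi'(s)=\frac\eta2(\xi/(2\psi(s)))^{p-1}$ for some $\xi$, and both $\xi$ and $2\psi(s)$ lie in $[1-\eta,1+\eta]$. So $h(s)=200(\psi(0)-\psi(s))$ satisfies $h(0)=0$ and $|h'-1|\le0.021$ on $[-1,1]$.

Consider a database with $g$ copies of each of $x(u_1),\dots,x(u_t)$, and all other records at the origin. The origin is at distance $1/2$ from every $y(v)$. An answer to $y(v)$ with error $\alpha$ therefore yields
\begin{equation}\label{eq:gadget}
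\frac1t\sum_{i=1}^th(\ip{u_i}{v}/q)\qquad\text{with error}\qquad\alpha'=\frac{200\,\alpha n}{tg}.
\end{equation}
Let $A_0$ be a sufficiently large absolute constant.

\medskip\noindent\emph{Case 1: $A\le A_0$.}
Since $\ln(1/\delta)\ge2\ln n$, either $\ell$ or $\eps n$ is bounded by a constant. It thus suffices to show $\alpha\ge g/(4n)$ for $g=\min\{n,\lfloor1/\eps\rfloor\}$. Start with all records at the origin, and move $g$ of them to a point of norm $1/2$. The answer at the origin changes from $0$ to $g/(2n)$. If $\alpha<g/(4n)$, group privacy gives $0.9\le e(0.1+g\delta)\le0.3e$, which is false.

\medskip\noindent\emph{Case 2: $A>A_0$ and $B\le10^4A$.}
Take $t=1$, $q=\lfloor A\rfloor$, and $g=\lfloor q/(16\eps)\rfloor\in[1,n]$. A Hamming ball of radius $q/4$ contains at most an $e^{-q/8}$ fraction of the cube. So there is a set $U\subset\{\pm1\}^q$ of size $\lceil e^{q/8}\rceil$ with pairwise Hamming distances at least $q/4$. Let $s=\min\{\lfloor\frac12\log_{11}k\rfloor,\lfloor q/4\rfloor\}$. Then $s\ge1$ and $s=\Omega(B)$.

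For distinct $u,u'\in U$ and uniform $v$, the quantity $\ip{u-u'}{v}$ is twice a sum of at least $q/4$ independent signs. Split these signs into $s$ blocks, each of size at least $q/(8s)$. By the Paley--Zygmund inequality and symmetry, a block sums to at least half the square root of its size with probability at least $3/32>1/11$. Hence
$$\Pr\big[\ip{u-u'}{v}\ge\sqrt{qs/8}\big]\ge11^{-s}\ge k^{-1/2}.$$
Among $k$ independent choices of $v$, none succeeds for this pair with probability at most $e^{-\sqrt k}\le e^{-q}$. By a union bound, some list of $k$ queries succeeds for every pair. For each pair, one of the values in \eqref{eq:gadget} then differs by at least $\frac13\sqrt{s/q}$.

Suppose $\alpha'<\frac16\sqrt{s/q}$. Then the sets of accurate outputs for different $u\in U$ are disjoint. Apply group privacy against the database with all records at the origin, and use $g\delta\le n\delta\le\sqrt\delta\le e^{-q/2}$. We get $1\ge|U|\,(0.9e^{-q/16}-e^{-q/2})$, which is false for large $q$. So $\alpha=\Omega(\frac gn\sqrt{s/q})=\Omega(\sqrt{AB}/(\eps n))$.

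\medskip\noindent\emph{Case 3: $A>A_0$ and $B>10^4A$.}
Take $q=\lfloor B\rfloor$ and ask all $2^q\le k$ queries $y(v)$. Let
$$\kappa=A/4,\qquad g=\lfloor\kappa/\eps\rfloor,\qquad t=\min\big\{\lfloor\sqrt{q/\kappa}/50\rfloor,\ \lfloor n/g\rfloor\big\}.$$
Then $g,t\ge1$ and $tg=\Omega(\min\{n,\sqrt{AB}/\eps\})$. It suffices to rule out $\alpha'\le0.01$, so suppose that it holds.

Let $\bar u=\frac1t\sum_iu_i$. With probability at least $0.9$, the answers give every $\ip{\bar u}{v}/q$ to within $0.031$. Let $w\in[-1,1]^q$ be a vector that fits all these estimates to within $0.031$, or $w=0$ if there is none. On success, $\|w-\bar u\|_1=\max_v\ip{w-\bar u}{v}\le0.062q$. Therefore $\E\|w-\bar u\|_1\le0.262q$.

Draw $\omega$ uniformly from $[-1,1]^q$. Given $\omega$, draw the $u_i$ independently, with independent coordinates and mean $\omega$. Put $Z_i=\ip{w}{u_i-\omega}$. For a coordinate $c$, the function $\bar w_c(\omega)=\E[w_c\mid\omega]$ is a polynomial. Differentiating the product distribution gives
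$$(1-\omega_c^2)\,\frac{\partial\bar w_c}{\partial\omega_c}=\E\Big[w_c\sum_i(u_{ic}-\omega_c)\ \Big|\ \omega\Big].$$
Integrate by parts in $\omega_c$ and sum over $c$. Since $\E\ip{\bar u}{\omega}=q/3$, we obtain
\begin{equation}\label{eq:fp}
\sum_i\E Z_i=2\,\E\ip w\omega\ge2\big(q/3-\E\|w-\bar u\|_1\big)\ge q/8.
\end{equation}

Now let $w'$ be the vector obtained when the $g$ copies of $x(u_i)$ are moved to the origin. Given $\omega$, it is independent of $u_i$. So Hoeffding's inequality gives $\Pr[\ip{w'}{u_i-\omega}>z]\le e^{-z^2/(2q)}$ for $z\ge0$. By group privacy, $\Pr[Z_i>z]\le e^\kappa(e^{-z^2/(2q)}+g\delta)$. We have $Z_i\le2q$, so integrating this tail bound over $z\ge\sqrt{2q\kappa}$ gives
$$\E Z_i\le\sqrt{2q\kappa}+\sqrt{\pi q/2}+2qe^\kappa g\delta\le3\sqrt{q\kappa}+2qe^\kappa g\delta.$$
Finally, $tg\,e^\kappa\delta\le n\delta^{3/4}\le n^{-1/2}\le1/32$, because $n\ge A>A_0$. Thus $\sum_i\E Z_i\le0.06q+q/16<q/8$, contradicting \eqref{eq:fp}.
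\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bigp}]
Fix a power of two $b$ with $e2^p\le b^{\gamma/2}$. Let $H$ be a $b\times b$ Hadamard matrix with rows $H_r$, and let $e_1,\dots,e_b$ be the standard basis. Put $s=\lfloor\log_bn\rfloor$, $N=b^s$, $\ell=sb$, and $\kappa=b^{-1/p}$. For $i,r\in[b]^s$ and $\sigma\in\{\pm1\}^s$, define points of norm $1/2$ by
$$x(i)=\tfrac12s^{-1/p}(e_{i_1},\dots,e_{i_s}),\qquad y(r,\sigma)=\tfrac12s^{-1/p}\kappa\,(\sigma_1H_{r_1},\dots,\sigma_sH_{r_s}).$$
There are $(2b)^s\le n^2$ queries $y(r,\sigma)$. Summing over the $s$ blocks gives
$$\|x(i)-y(r,\sigma)\|_p=\frac12\Big(a-\frac cs\sum_{t=1}^s\sigma_tH_{r_ti_t}\Big)^{1/p},$$
where $a=1-\frac1b+\frac12((1+\kappa)^p+(1-\kappa)^p)\in[1,2^p]$ and $c=\frac12((1+\kappa)^p-(1-\kappa)^p)\in[\kappa,a)$. Multiply by $\prod_t\sigma_t$ and average over $\sigma$. The result is $\zeta\,(H^{\otimes s})_{ri}$, where
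$$\zeta=\frac12\,\E_\sigma\Big[\prod_t\sigma_t\cdot\Big(a-\frac cs\sum_t\sigma_t\Big)^{1/p}\Big].$$
All nonconstant coefficients in the binomial series of $(1-z)^{1/p}$ are negative. Moreover, $\E[\prod_t\sigma_t\cdot(\sum_t\sigma_t)^j]$ is nonnegative, vanishes for $j=0$, and equals $s!$ for $j=s$. Keeping only the term $j=s$, and using $|\binom{1/p}{s}|\ge1/(2ps^2)$ and $s!\ge(s/e)^s$, we get
$$|\zeta|\ge\frac12\left|\binom{1/p}{s}\right|\Big(\frac c{as}\Big)^ss!\ \ge\ \frac{N^{-1/p}(e2^p)^{-s}}{4ps^2}\ \ge\ \frac{N^{-1/p}n^{-\gamma/2}}{4ps^2}.$$

Choose $\chi\in\{0,1\}^N$ uniformly. Let record $i$ be $x(i)$ if $\chi_i=1$, and put all other records at the origin. The origin contributes nothing to the signed averages. So $\alpha$-accurate answers give each entry of $H^{\otimes s}\chi$ to within $\alpha n/|\zeta|$. The matrix $N^{-1/2}H^{\otimes s}$ is orthogonal, so they give $\chi$ to within $\alpha n/|\zeta|$ in Euclidean norm.

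If this is at most $\sqrt N/10$, then rounding recovers $96\%$ of the bits. The expected fraction of correct bits is then at least $0.9\cdot0.96>0.86$. But $(1,1/10)$-privacy allows a uniform bit to be guessed with probability at most $(e+0.1)/(e+1)<0.76$. Hence $\alpha>|\zeta|\sqrt N/(10n)$. As $N\ge n/b$, this exceeds $n^{-1/2-1/p-\gamma}$ for large $n$.
\end{proof}

\section{Releasing Arbitrary Distance Queries via a Single Center}

We now allow any metric, accessed through distance evaluations. Averaging the triangle inequality over the database gives $F(y)\le d(y,z)+F(z)$ and $d(y,z)\le F(y)+F(z)$. Therefore, for all $y,z\in\X$,
\begin{equation}\label{eq:tri}
F(y)\ \le\ d(y,z)+F(z)\ \le\ F(y)+2F(z).
\end{equation}
This familiar inequality gives distortion $3$ whenever $F(z)\le F(y)$.

\subsection{Choosing the Center Offline}

\begin{theorem}\label{thm:offline}
Let $\gamma=8\ln(2k/\beta)/(\eps n)$ and $\alpha=2\ln(2/\beta)/(\eps n)$. For every metric there is an $\eps$-private mechanism that is given $k$ queries, runs in time $O(nk+k^2)$, and is $(3,\alpha+2\gamma,\beta)$-accurate. If $\gamma\le1/2$, it is also $(3+8\gamma,\alpha,\beta)$-accurate.
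\end{theorem}

\begin{proof}
Let $\Q$ be the set of queries. We normalize comparisons by their sensitivity, as in \cite{RS16}. For $z\in\Q$ define
$$q(z)=\max_{y\in\Q}\frac{F(z)-F(y)}{d(y,z)},$$
where the ratio is $0$ for $y=z$. Each record contributes a number in $[-1/n,1/n]$ to each ratio, so $q$ has sensitivity $2/n$. Select $z$ with probability proportional to $e^{-\eps nq(z)/8}$. Release $z$ and $\hat a=F(z)+\Lap(2/(\eps n))$, and answer $y$ by $d(y,z)+\hat a$. This is $\eps$-private.

A minimizer of $F$ on $\Q$ has score $0$, so $\Pr[q(z)>\gamma]\le ke^{-\eps n\gamma/8}=\beta/2$. Also $|\hat a-F(z)|\le\alpha$ except with probability $\beta/2$. When both bounds hold, $F(z)\le F(y)+\gamma d(y,z)$ for all $y\in\Q$. By \eqref{eq:tri},
$$F(y)-\alpha\le\hat F(y)\le3F(y)+2\gamma\,d(y,z)+\alpha.$$
The first claim follows from $d(y,z)\le1$. For the second, $d(y,z)\le F(y)+F(z)\le2F(y)+\gamma d(y,z)$, which gives $d(y,z)\le4F(y)$.
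\end{proof}

\begin{remark}
For constant $\beta$, the additive term $\alpha=O(1/(\eps n))$ is optimal at every distortion. Indeed, in Case 1 of the proof of Theorem~\ref{thm:lower} one of the two true answers is $0$, so that argument does not depend on the distortion.
\end{remark}

\subsection{Tracking the Center Interactively}

\begin{theorem}\label{thm:online}
For every metric and every $\eta\in(0,1]$, there is an $\eps$-private interactive mechanism that is $(3+\eta,\alpha,\beta)$-accurate for $k$ queries, even adaptively chosen ones, with
$$\alpha=O\left(\frac{\ln(2k/(\eta\beta))}{\eta\,\eps n}\right).$$
It takes time $O(n)$ per query.
\end{theorem}

\begin{proof}
Let $\xi=\eta/6$, and let $\Delta\ge1/n$ be a parameter. Define levels by $a_0=0$ and $a_{t+1}=(1+\xi)a_t+\Delta$, so that $a_{t+1}-a_t=\Delta(1+\xi)^t$. Let $T\le n$ be the least index with $a_T\ge1$. For each $2\le t\le T$, prepare a sparse vector procedure with threshold $(a_{t-2}+a_{t-1})/2$ and parameters
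$$\beta_t=\beta\xi(1+\xi)^{-t},\qquad\eps_t=\frac{16\ln(2k/\beta_t)}{n\Delta(1+\xi)^{t-2}}.$$
Its margin is $(a_{t-1}-a_{t-2})/2$.

The mechanism keeps a center $z$, initially the first query, and an index $t$, initially $T$. On query $y$, it repeats the following while $t\ge2$. It submits $F(y)$ to procedure $t$. If the report is ``below'', it sets $z\leftarrow y$ and $t\leftarrow t-1$. Otherwise it leaves the loop. It then answers $d(y,z)+a_t$.

The answers are functions of the queries and the reports, and each procedure is run at most once. We have $\sum_{t\ge1}(1+\xi)^{-t}=1/\xi$ and $\sum_{t\ge1}t\xi(1+\xi)^{-t}=(1+\xi)/\xi$. It follows that $\sum_t\beta_t\le\beta$ and $\sum_t\eps_t=O(\ln(2k/(\xi\beta))/(\xi n\Delta))$. So the mechanism is $\eps$-private for some $\Delta=O(\ln(2k/(\eta\beta))/(\eta\eps n))$.

Suppose that all reports are correct up to their margins. Then $F(z)\le a_t$ at all times. When the loop ends, either $t=1$ and $a_t=\Delta$, or $F(y)\ge a_{t-2}$. In both cases $a_t\le(1+\xi)^2F(y)+3\Delta$. By \eqref{eq:tri}, the answer lies between $F(y)$ and $F(y)+2a_t\le(3+\eta)F(y)+6\Delta$.
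\end{proof}

\subsection{Distortion $3$ Is Necessary}

\begin{theorem}\label{thm:three}
For all large $n$, there are a finite metric space of diameter $1$ and $k=n^5$ queries on which no $(1,\frac1{10n})$-private mechanism is $(C,\alpha,1/3)$-accurate with $\alpha<(3-C)/6$.
\end{theorem}

We use a version of the Boneh--Shaw code \cite{BS98}, and do not optimize its length. Draw $t_1,\dots,t_k$ independently and uniformly from $\{0,\dots,n\}$. Let $c$ be the $n\times k$ matrix with $c_{ij}=\mathbf 1[i\le t_j]$. Call $w\in\{0,1\}^k$ \emph{feasible} if it agrees with every constant column of $c$. Say that $w$ \emph{accuses} $i\in[n]$ if
$$S_i(w):=\sum_jw_j\big(\mathbf 1[t_j=i]-\mathbf 1[t_j=i-1]\big)\ \ge\ \frac{k}{4n^2}.$$

\begin{lemma}\label{lem:code}
Except with probability $e^{-n^3/8}$, every feasible word accuses some $i$. A word computed from the rows other than $i$, and from independent randomness, accuses $i$ with probability at most $e^{-n/32}$.
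\end{lemma}

\begin{proof}
For feasible $w$, the sum $\sum_iS_i(w)$ telescopes to the number of $j$ with $t_j=n$. By Hoeffding's inequality, this number is at least $k/(4n)$ except with probability $e^{-k/(8n^2)}$.

The rows other than $i$ determine which $j$ have $t_j\in\{i-1,i\}$. Given those rows, these $t_j$ are independent fair choices. So $S_i(w)$ is a sum of at most $k$ independent signs, and Hoeffding's inequality gives the bound $e^{-k/(32n^4)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $\X$ be the disjoint union of $\{0,1\}^k$ and $[k]$. Distinct points in the same part are at distance $2/3$, and $d(x,j)=(1+2x_j)/3$. A triangle that meets both parts has one side of length $2/3$ and two sides with lengths in $\{1/3,1\}$. So $d$ is a metric.

Take the rows of $c$ as the database and $[k]$ as the queries. Then $F(j)=1/3$ on an all-zero column, and $F(j)=1$ on an all-one column. Since $C/3+\alpha<1-\alpha$, thresholding accurate answers gives a feasible word. So some $i$ is accused with probability at least $2/3-o(1)$. If row $i$ is replaced by the zero string, then $i$ is accused with probability at most $e^{-n/32}$. Privacy and a union bound now give $2/3-o(1)\le n(e\cdot e^{-n/32}+\frac1{10n})$, which is false for large $n$.
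\end{proof}

The space in this proof has size exponential in $k$. The theorem therefore concerns guarantees that hold for all metrics, as ours and those of \cite{HR14} do. It does not exclude bounds that grow with $\log|\X|$.

\section{Convex Lipschitz Queries}

Huang and Roth \cite{HR14} conjectured that averages of convex, $1$-Lipschitz functions $\varphi:[0,1]^\ell\to[0,1]$, with the Euclidean norm on the cube, can be answered privately with error $\tilde O(\poly(\ell,\log k)/\sqrt n)$ in time $\poly(\ell,n)$ per query. They did not specify how a query is presented, so we treat both usual models. In this section, polynomial time means worst-case time in the bit model.

\begin{theorem}\label{thm:conj}
Fix $\gamma>0$, and let $\ell=\lceil n^\gamma\rceil^2$ and $k=n^5$. If queries are given as evaluation oracles, then no polynomial time $(1,\frac1{10n})$-private mechanism answers $k$ convex $1$-Lipschitz queries to within $1/(5\sqrt\ell)$, with probability $2/3$, for all large $n$. The same holds for queries given as polynomial size circuits, provided there are one-way functions secure against polynomial size circuits.
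\end{theorem}

For any given polynomial in the conjecture, the conjectured error is $o(1/\sqrt\ell)$ once $\gamma$ is small enough. So the conjecture is false in both models, the second under the stated assumption. The proof extends Boolean queries to convex ones, and then follows Ullman \cite{Ull13}.

\begin{proof}
For $q:\{0,1\}^\ell\to\{0,1\}$, define
$$\varphi_q(x)=\ell^{-1/2}\max\Big\{0,\ \max_{v:\,q(v)=1}\big(\tfrac12-\|x-v\|_1\big)\Big\}.$$
On the cube, $\|x-v\|_1$ is affine in $x$, with gradient of norm $\sqrt\ell$. So $\varphi_q$ is convex and $1$-Lipschitz, with values in $[0,1]$. Only the vertex obtained by rounding $x$ can contribute a positive term, so one call to $q$ evaluates $\varphi_q$. On vertices, $\varphi_q=q/(2\sqrt\ell)$. An accurate mechanism thus gives the average of $q$ over a Boolean database to within $2/5$.

Draw $c$ as in Lemma~\ref{lem:code}. Let record $i$ be $x_i=(i,s_i)\in\{0,1\}^\ell$, where $s_i$ is a uniform string of $\ell-O(\log n)$ bits. We will define queries with $q_j(x_i)=c_{ij}$, so that rounding accurate answers gives a feasible word. As in the proof of Theorem~\ref{thm:three}, it then suffices to show that $i$ is accused with probability $n^{-\omega(1)}$ when $x_i$ is replaced by the zero vector and the queries are unchanged.

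In the oracle model, let $q_j$ vanish outside $\{x_1,\dots,x_n\}$. Compare the run without $x_i$ to a run in which, in addition, every $q_j(x_i)$ is set to $0$. The latter run uses neither $s_i$ nor row $i$. The two runs agree unless the latter makes a call that rounds to $x_i$. This has probability at most $\poly(n)2^{-\ell}$, and Lemma~\ref{lem:code} applies to the latter run.

In the circuit model, one-way functions give a pseudorandom function family $R_s:[k]\to\{0,1\}$ \cite{GGM86,HILL99}. Put $e_{ij}=c_{ij}\oplus R_{s_i}(j)$. Let $q_j(i,s)=e_{ij}\oplus R_s(j)$ for $i\in[n]$, and let $q_j$ vanish on other indices. The circuits depend on $c$ and on the keys only through the bits $e_{ij}$. In the run without $x_i$, the key $s_i$ enters only through the values $R_{s_i}(j)$. Accusation can be checked efficiently, so replacing these values by uniform bits changes its probability by $n^{-\omega(1)}$. After this replacement the mechanism sees nothing of row $i$, and Lemma~\ref{lem:code} applies.
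\end{proof}

\section{Conclusions}

We have determined the optimal error for $\ell_p$ distance queries with $1\le p\le2$, and the optimal distortion for arbitrary metrics. Both are achieved in polynomial time. Convexity and the Lipschitz property alone do not suffice for efficient release.

Some cases remain open. Our lower bound does not cover $k<A^2$. For adaptively chosen queries, our upper bound has $\ell$ in place of $\min\{\ell,\ln k\}$. We also do not know whether the factor $1/\eta$ in Theorem~\ref{thm:online} is needed. The largest gap is for $p>2$, where we have no additive upper bound to match Theorem~\ref{thm:bigp}.

\begin{question}
For fixed $2<p<\infty$, can all $\ell_p$ distance queries be released privately with additive error $\poly(\ell)\cdot n^{-1/2-1/p+o(1)}$, even without a bound on the running time?
\end{question}

\end{document}
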